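\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\hess}{Hess}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\numberwithin{equation}{section}

\title{A Short Proof of the Liouville Theorem\\ for Smooth Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brighton proved that bounded $f$-harmonic functions are constant when the
Bakry-Emery Ricci tensor is nonnegative. We give a short, self-contained proof
of this theorem and of the gradient estimate behind it. The proof applies the
second derivative test to $\abs{\nabla u}+A(u^2-b)$, where $A$ is a constant
and $b$ is a function of the distance to a point.
\end{abstract}

\section{Introduction}

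Let $(M^n,g)$ be a complete connected Riemannian manifold without boundary, and
let $f$ be a smooth function on $M$. Weighting the volume by $e^{-f}$ gives the
smooth metric measure space $(M,g,e^{-f}dvol)$. Its $f$-Laplacian and its
Bakry-Emery Ricci tensor \cite{BE} are
\[
\Delta_f=\Delta-\inner{\nabla f}{\nabla\,\cdot\,},\qquad Ric_f=Ric+\hess f,
\]
and a smooth function $u$ is $f$-harmonic if $\Delta_f u=0$.

Many theorems on Ricci curvature have weighted versions; see Wei and Wylie
\cite{WW}. This note concerns Yau's theorem \cite{Yau} that positive harmonic
functions are constant when $Ric\ge0$. Brighton \cite{Br} pointed out that
positivity is not enough once a weight is present.

\begin{example}\label{example}
Euclidean space with $f=x_1$ has $Ric_f=0$, and $e^{x_1}$ is $f$-harmonic.
\end{example}

He also showed that boundedness is enough, with no further condition on $f$.

\begin{theorem}[Brighton]\label{Liouville}
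If $Ric_f\ge0$, then every bounded $f$-harmonic function on $M$ is constant.
\end{theorem}

Our purpose is to simplify the proof. As in \cite{Br}, the theorem comes from a
local gradient estimate. Fix $q\in M$, write $r=d(q,\cdot)$, and let
$\alpha\ge0$ be an upper bound for $\Delta_f r$ at the points of the sphere
$\{r=1\}$ that are not in the cut locus of $q$.

\begin{theorem}\label{gradient}
Suppose that $Ric_f\ge-Kg$ with $K\ge0$, and let $R\ge1$. If $u$ is bounded and
$f$-harmonic on $B(q;2R)$, then on $\overline{B(q;R)}$
\begin{equation}
\abs{\nabla u}\le C\sqrt{\frac{1+\alpha}{R}+K}\;\sup_{B(q;2R)}\abs{u},
\end{equation}
where $C$ is a universal constant.
\end{theorem}

\noindent For $K=(n-1)H^2$ and $u>0$ this is \cite[Theorem 2]{Br}, with
$c_1=C^2(1+\alpha)$ and $c_2=C^2(n-1)$.

Several proofs of Theorem~\ref{Liouville} are known. Brighton applies the
Bochner formula
\begin{equation}\label{bochner}
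\tfrac12\Delta_f\abs{\nabla v}^2
=\abs{\hess v}^2+\inner{\nabla v}{\nabla\Delta_f v}+Ric_f(\nabla v,\nabla v)
\end{equation}
to a power of $u$, separates two cases, and multiplies by a cut-off function.
Munteanu and Wang \cite[Section 3]{MW} remove the two cases and also treat
positive functions of subexponential growth. X.-D. Li \cite{Li} deduces the
theorem from a Hamilton-type Harnack inequality, and Hua \cite{Hua} deduces it
from the reverse Poincar\'e inequality. These last two deductions are brief, but
they rest on stochastic completeness and on global gradient inequalities for the
heat flow, and they do not give the local estimate. The argument closest to ours
is Bernstein's classical one, which uses
$\eta^2\abs{\nabla u}^2+\mathrm{const}\cdot u^2$ with a cut-off function $\eta$.
It is presented in \cite[Section 3]{CM} for constant $f$, and it adapts to the
weighted case. There, as in \cite{Br,MW}, the product with the cut-off function
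creates cross terms that have to be absorbed.

We avoid the product by using $\abs{\nabla u}$ in place of its square. The gain
$\Delta_f u^2=2\abs{\nabla u}^2$ is then \emph{quadratic} in the quantity to be
estimated, so we can localize by \emph{subtracting} a function that blows up at
the boundary of a ball. The result is a sum of three functions, and we only add
their $f$-Laplacians. No cross terms arise, and no heat flow is needed. The
ingredients are classical. Adding $u^2$ is Bernstein's idea, and the inequality
for $\abs{\nabla u}$ comes from Kato's inequality. Barriers that blow up are due
to Keller \cite{Ke} and Osserman \cite{Os}; see \cite{Ca,CY} for such arguments
on manifolds. The bound on $\Delta_f r$ is \cite[Theorem 2.1]{WW}, which we
reprove, treating the cut locus by Calabi's trick \cite{Ca}. Our contribution is
only the way these are combined.

The last section is not needed for Theorems~\ref{Liouville} and~\ref{gradient}.
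It shows that the same barrier, together with Yau's computation for $\log u$,
gives the remaining result of \cite{Br}.

\begin{theorem}\label{logestimate}
Suppose that $Ric_f\ge-Kg$ with $K\ge0$, and let $R\ge1$. Let $u=e^h$ be
$f$-harmonic on $B(q;2R)$, and assume that at each point either
$\inner{\nabla f}{\nabla h}\le\frac12\abs{\nabla h}^2$ or
$\inner{\nabla f}{\nabla h}\ge2\abs{\nabla h}^2$. Then on $\overline{B(q;R)}$
\begin{equation}
\abs{\nabla\log u}\le C'n\sqrt{\frac{1+\alpha}{R}+K},
\end{equation}
where $C'$ is a universal constant.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3]{Br}, where a constant $0\le a<\frac12$ takes the
place of $\frac12$. The extra hypothesis excludes Example~\ref{example}, in which
$\inner{\nabla f}{\nabla h}=\abs{\nabla h}^2=1$.
\end{remark}

\section{Proof of Theorems 1 and 2}

When $K=0$ and $\abs u\le1$ the argument is as follows. We have
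\[
\Delta_f\abs{\nabla u}\ge0,\qquad \Delta_f u^2=2\abs{\nabla u}^2,\qquad
\Delta_f b\le A^2b^2,
\]
where $b$ equals $1$ on $B(q;R)$ and blows up farther out, and $A$ is of order
$R^{-1/2}$. At a maximum point of $F=\abs{\nabla u}+A(u^2-b)$ these give
$\abs{\nabla u}\le Ab$. So $F\le A$ at that point, and hence everywhere. Thus
$\abs{\nabla u}\le2A$ on $B(q;R)$. We now give the details, for any $K\ge0$.

\begin{proof}[Proof of Theorem~\ref{gradient}]
By scaling $u$ we may assume that $\abs u\le1$. Where $\nabla u\ne0$, the left
side of \eqref{bochner} for $v=u$ equals
$\abs{\nabla u}\,\Delta_f\abs{\nabla u}+\abs{\nabla\abs{\nabla u}}^2$, and
$\abs{\nabla\abs{\nabla u}}\le\abs{\hess u}$. At such points, therefore,
\begin{equation}\label{two}
\Delta_f\abs{\nabla u}\ge-K\abs{\nabla u},\qquad
\Delta_f u^2=2\abs{\nabla u}^2.
\end{equation}

\emph{The barrier.} Fix once and for all a smooth nondecreasing function
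$\beta:[0,\frac32)\to[1,\infty)$ that equals $1$ on $[0,\frac54]$ and equals
$(\frac32-t)^{-2}$ near $t=\frac32$. Near that endpoint $\beta'=2\beta^{3/2}$ and
$\beta''=6\beta^2$. By compactness there is thus a universal $c\ge1$ with
$\beta'\le c\beta^{3/2}\le c\beta^2$ and $\beta''\le c\beta^2$ everywhere. Set
\[
\Omega=B(q;\tfrac32R),\qquad b=\beta(r/R),\qquad
A=\sqrt{c\Bigl(\frac{\alpha+2}{R}+2K\Bigr)}.
\]
We claim that near each $x\in\Omega$ there is a smooth function $\tilde b\ge b$
with
\begin{equation}\label{barrier}
\tilde b(x)=b(x),\qquad \Delta_f\tilde b(x)\le A^2b(x)^2.
\end{equation}

If $r(x)\le R$, take $\tilde b=1$. Otherwise $r(x)>1$. Let $\gamma$ be a unit
speed minimizing geodesic from $q$ to $x$, and put $\rho=s+d(\gamma(s),\cdot)$
for a small $s>0$. Then $\rho\ge r$, with equality at $x$. Since $\gamma$
minimizes from $q$, the function $\rho$ is smooth near $\gamma([1,r(x)])$, with
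$\abs{\nabla\rho}=1$ and $\nabla\rho=\gamma'$ along this segment. So
\eqref{bochner} for $v=\rho$ gives $\frac{d}{dt}\Delta_f\rho(\gamma(t))\le K$.
Also $\gamma(1)$ is not a cut point of $q$, so $d$ is smooth near
$(q,\gamma(1))$, and $\Delta_f\rho(\gamma(1))\le\alpha+1$ for small $s$. Hence
$\Delta_f\rho(x)\le\alpha+1+2KR$. The function $\tilde b=\beta(\rho/R)$ now
proves the claim, because at $x$
\[
\Delta_f\tilde b=\frac{\beta''}{R^2}+\frac{\beta'}{R}\,\Delta_f\rho
\le c\Bigl(\frac1{R^2}+\frac{\alpha+1}{R}+2K\Bigr)b^2\le A^2b^2.
\]

\emph{The maximum.} The closure of $\Omega$ is a compact subset of $B(q;2R)$, and
$b\to\infty$ as $r\to\frac32R$. So
\[
F=\abs{\nabla u}+A(u^2-b)
\]
attains its maximum over $\Omega$ at some point $x$. Suppose that
$\abs{\nabla u}>Ab$ at $x$. Then $\abs{\nabla u}+A(u^2-\tilde b)$ is smooth near
$x$ and has a local maximum there, so its $f$-Laplacian at $x$ is nonpositive. By
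\eqref{two} and \eqref{barrier}, at $x$ we have
\begin{equation}\label{key}
2A\abs{\nabla u}^2\le K\abs{\nabla u}+A^3b^2.
\end{equation}
But $K\le A^2$ and $A\le Ab<\abs{\nabla u}$, so each term on the right is less
than $A\abs{\nabla u}^2$. This is a contradiction.

Hence $\abs{\nabla u}\le Ab$ at $x$, and so $F\le F(x)\le A$ throughout $\Omega$.
On $\overline{B(q;R)}$, where $b=1$, this gives $\abs{\nabla u}\le2A$. The
theorem follows with $C=\sqrt{8c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Liouville}]
Multiplying $g$ by a constant preserves the hypotheses, so we may assume that the
injectivity radius at $q$ exceeds $1$. Then $r$ is smooth near the compact sphere
$\{r=1\}$, and $\alpha$ can be taken finite. Letting $R\to\infty$ in
Theorem~\ref{gradient} with $K=0$ gives $\nabla u=0$ on $M$.
\end{proof}

\section{Proof of Theorem 3}

We keep $\Omega$, $b$, $\tilde b$, $c$ and $A$ from the previous section; none of
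them depends on $u$. Since $1/R\le A$, the construction of $\tilde b$ also gives
$\abs{\nabla\tilde b}(x)\le cA\,b(x)^{3/2}$.

\begin{proof}[Proof of Theorem~\ref{logestimate}]
Put $W=\abs{\nabla h}^2$, so that $\Delta_f h=-W$. Under either alternative,
$\abs{\Delta h}=\abs{\inner{\nabla f}{\nabla h}-W}\ge W/2$, and therefore
$\abs{\hess h}^2\ge W^2/(4n)$. By \eqref{bochner},
\begin{equation}\label{logbochner}
\frac{W^2}{2n}\le\Delta_f W+2\inner{\nabla h}{\nabla W}+2KW.
\end{equation}
Let $D=8cnA$, and let $x$ be a maximum point of $W-D^2b$ on $\Omega$. Suppose
that $W>D^2b$ at $x$. As $W-D^2\tilde b$ has a local maximum at $x$, at that
point
\begin{gather*}
\Delta_f W\le D^2A^2b^2\le\frac{A^2}{D^2}W^2,\qquad
2KW\le A^2W\le\frac{A^2}{D^2}W^2,\\
\inner{\nabla h}{\nabla W}=D^2\inner{\nabla h}{\nabla\tilde b}
\le cAD^2W^{1/2}b^{3/2}\le\frac{cA}{D}W^2.
\end{gather*}
Substituting in \eqref{logbochner} gives
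$\frac1{2n}\le\frac1{4n}+\frac1{32c^2n^2}$, which is false. Hence $W\le D^2b$ on
$\Omega$, and $\abs{\nabla h}\le8cnA$ on $\overline{B(q;R)}$. The theorem follows
with $C'=8c\sqrt{2c}$.
\end{proof}

\end{document}
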